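\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
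\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{war}[thm]{Warning}
\numberwithin{equation}{section}

\title{Bivariant algebraic cobordism of quiver flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective bundle formula for bivariant precobordism mirrors the number of points of a projective space over a finite field. We extend it to the derived schemes of flags of subrepresentations of an arbitrary quiver representation in vector bundles. Every universal linear identity between the numbers of points of these schemes lifts to an isomorphism in every precobordism theory, both after localizing at any prime and integrally after adding a common summand. Conversely, every universal formula comes from such an identity. There is no transversality assumption, and the base ring is any Noetherian ring of finite Krull dimension. The main step is to construct an action of the integral quiver Hecke algebra on precobordism groups.
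\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A precobordism theory $\B^*$, in the sense of Annala and Yokura \cite{AY}, attaches a graded group $\B^*(X\to Y)$ to each morphism of quasi-projective derived schemes over a Noetherian ring $A$ of finite Krull dimension. The basic example is the bivariant algebraic cobordism $\Omega^*$ of \cite{An1}. Neither homotopy invariance nor a localization sequence is among the axioms, so these groups cannot be computed by cutting a scheme into cells. The main theorem of \cite{AY} is nevertheless the formula
\begin{equation}\label{PBF}
\B^*(\Proj(E)\to Y)\cong\bigoplus_{k=0}^{n}\B^{*+k}(X\to Y)
\end{equation}
for the trivial bundle $E$ of rank $n+1$ on $X$. Annala \cite{An2} extended it to all vector bundles.

Formula \eqref{PBF} has the same shape as the identity $|\Proj^n(\F_q)|=1+q+\dots+q^n$. We determine all formulas of this kind for flags of subbundles that are compatible with a given system of bundle maps. The schemes of such flags are usually not flat over $X$, and their fibres need not be cellular.

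\subsection*{Summary of main results}

Let $Q$ be a finite quiver with vertex set $I$. Loops, multiple arrows and oriented cycles are allowed. Fix $\nu\in\mathbb N^I$. A \emph{representation} $M$ over $X$ consists of vector bundles $M_i$ of ranks $\nu_i$ and a map $M_i\to M_j$ for each arrow $i\to j$. A \emph{flag type} is a sequence $\bd=(d_1,\dots,d_m)$ of nonzero elements of $\mathbb N^I$ with sum $\nu$. We write $\Fl_\bd(M)\to X$ for the derived scheme of flags of subrepresentations whose successive quotients have ranks $d_1,\dots,d_m$ (Definition \ref{FlagDef}).

An \emph{expression} is a finite formal sum $a=\sum_k q^{n_k}\bd_k$ with $n_k\in\Z$. For $M$ over $\F_q$, and for $M$ over a derived scheme $X\to Y$, respectively, put
\[
N_a(M):=\sum_k q^{n_k}\,|\Fl_{\bd_k}(M)(\F_q)|,\qquad
\B^*_a(M):=\bigoplus_k\B^{*+n_k}(\Fl_{\bd_k}(M)\to Y).
\]
We write $a\sim b$, and speak of a \emph{counting identity}, if $N_a(M)=N_b(M)$ for every representation $M$ of dimension $\nu$ over every finite field.

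A map between the groups above is called \emph{natural} if it is defined for all $A$, $\B^*$, $X\to Y$ and $M$, and commutes with projective pushforwards and quasi-smooth pullbacks in $X$ and with quotient maps of precobordism theories.

Finally, let $Q'$ be the acyclic quiver with two vertices $i,i'$ and a \emph{new arrow} $i\to i'$ for each $i\in I$, and with an arrow $i\to j'$ for each arrow $i\to j$ of $Q$. A representation $M$ of $Q$ gives a representation $M'$ of $Q'$ in which the new arrows are identities.

\begin{thm}[Quiver flag bundle formula]\label{Main}
For expressions $a$ and $b$ the following are equivalent.
\begin{enumerate}
\item $a\sim b$.
\item For every prime $p$ there is a natural isomorphism
\[
\B^*_a(M)\otimes\Z_{(p)}\cong\B^*_b(M)\otimes\Z_{(p)}.
\]
\item The graded vector spaces $\Omega^*_a(M)\otimes\Q$ and $\Omega^*_b(M)\otimes\Q$ are isomorphic whenever $A=\C$, $Y=pt$ and $X$ is an affine space.
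\end{enumerate}
If they hold, there are an expression $c$ for $Q'$ and a natural integral isomorphism
\[
\B^*_a(M)\oplus\B^*_c(M')\cong\B^*_b(M)\oplus\B^*_c(M').
\]
If $Q$ is acyclic, the extra summand can be taken of the form $\B^*_c(M)$. If moreover the flag types in $b$ form a small family (Definition \ref{Small}), it can be omitted.
\end{thm}

The prime in (2) may be a residue characteristic of $A$. Formula \eqref{PBF}, which is used in the proof, is the case of one vertex and no arrows. For acyclic $Q$, counting identities amount to relations between monomials in divided powers in the quantum group of $Q$ \cite{Ri,Gr}, so all these relations are realized in precobordism. The theorem is specific to linear algebra: its analogue for quadratic forms is false (Warning \ref{Conic}).

The geometric input is Theorem \ref{Action}. It says that the ordinary quiver Hecke algebra over $\Z$ acts on the precobordism groups of complete flag bundles, whatever the formal group law of the theory.

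\subsection*{Related work}

For one arrow the basic counting identity is the $q$-Vandermonde identity. Its counterpart for Chow groups is Jiang's Quot formula \cite{J1,J2}, proved there under assumptions on the degeneracy loci; see also \cite{JLZ}. The matching decomposition of integral quiver Hecke modules is due to Sto\v si\'c \cite{St}.

Quiver Hecke algebras are due to Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro1}. They were realized by convolution in equivariant Borel--Moore homology in \cite{VV,Ro2}, and our operators come from the same correspondences. Indexing them by subspaces is close to Webster's approach \cite{We}. Motivic versions, for special classes of quivers, appear in \cite{ES,La}. Push-pull operators in cobordism were studied by Bressler--Evens \cite{BE}. In Borel--Moore homology the relations can be checked in a faithful polynomial representation. Faithfulness rests on localization, so here we prove the relations by explicit cobordisms.

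\subsection*{Structure of the paper}

Section \ref{Back} collects the results that we quote. Section \ref{Inter} proves two intersection formulas, from which Section \ref{ActSect} derives the action of the quiver Hecke algebra. Theorem \ref{Main} is proved in Section \ref{CountSect}, which ends with examples.

\subsection*{Future work}

We do not know whether the extra summand in Theorem \ref{Main} can always be omitted. The proof of Lemma \ref{Stable} reduces this to the freeness of certain locally free modules of rank one over orders, and we have neither a proof nor a counterexample in general.

\section{Precobordism theories and quiver Hecke algebras}\label{Back}

\subsection{Precobordism theories}

Fibre products and vanishing loci $V(s)$ are always derived, and $\Proj(E)$ parametrizes lines in $E$. Fix a precobordism theory $\B^*$ and a derived scheme $Y$. The groups $\B^*(Z\to Y)$ are modules over the ring $\B^*(Z)$. They have pushforwards $f_*$ along projective morphisms, and pullbacks $f^!:=\theta(f)\bullet-$ along quasi-smooth morphisms, where $\theta(f)$ is the orientation. Pushforwards preserve degrees, and $f^!$ lowers them by the relative virtual dimension. The bivariant axioms give functoriality, the projection formula, and base change $g^!f_*=f'_*g'^!$ for Cartesian squares. We write $f_!$ for the Gysin pushforward between the rings $\B^*(Z)$. We need three more facts.

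\begin{enumerate}
\item[(B1)] \cite[\S6.1]{AY}. Let $Z\to S$ be a morphism, and let $W\to\Proj^1\times Z$ be projective with $W\to\Proj^1\times S$ quasi-smooth. Then $[W_0\to Z]=[W_\infty\to Z]$ in $\B^*(Z\to S)$. If $W_\infty$ is the sum of virtual Cartier divisors $W'$ and $W''$, this class equals
\[
[W'\to Z]+[W''\to Z]-[\Proj_{W'\cap W''}(\OO(W'')\oplus\OO)\to Z].
\]
(This form is obtained from the relation in $\B^*(W)$ by multiplying with $\theta(W\to S)$ and pushing forward.)

\item[(B2)] \cite{AY,An2}. First Chern classes are nilpotent, and there is a formal group law $F$ over $\B^*(pt)$ with $c_1(L\otimes L')=F(c_1(L),c_1(L'))$ for all line bundles. If $N$ has a filtration with line bundle quotients $L_k$, then $[V(s)\to S]=e(N):=\prod_k c_1(L_k)$ for every section $s$ of $N$ over $S$.

\item[(B3)] \cite{An2}. If $E$ has rank $r$ and $p:\Proj(E)\to S$ is the projection, every element of $\B^*(\Proj(E)\to Y)$ is uniquely of the form $\sum_{k<r}c_1(\OO(1))^k\,p^!\beta_k$.
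\end{enumerate}

The formal difference $x-_Fy$ vanishes for $x=y$. Hence
\[
x-_Fy=(x-y)\,u(x,y)
\]
for a power series $u$ of degree $0$ with constant term $1$.

\subsection{Quiver Hecke algebras}\label{KLRSect}

Let $Q$ be acyclic, with $m_{ij}$ arrows from $i$ to $j$, and put $n=\sum\nu_i$. A \emph{word} is a sequence $\bi\in I^n$ containing each $i$ exactly $\nu_i$ times. Put $q_{ii}=0$ and $q_{ij}(x,y)=(y-x)^{m_{ij}}(x-y)^{m_{ji}}$ for $i\ne j$.

The \emph{quiver Hecke algebra} $H$ is the ring generated by orthogonal idempotents $1_\bi$ with sum $1$, elements $x_1,\dots,x_n$ commuting with each other and with the $1_\bi$, and elements $\tau_1,\dots,\tau_{n-1}$. With $s_k=(k,k+1)$, the remaining relations are
\begin{gather}
\tau_k1_\bi=1_{s_k\bi}\tau_k,\qquad
(\tau_kx_l-x_{s_k(l)}\tau_k)1_\bi=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})1_\bi,\label{H1}\\
\tau_k^21_\bi=q_{i_ki_{k+1}}(x_k,x_{k+1})1_\bi,\qquad
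\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\label{H2}
\end{gather}
\begin{multline}\label{H3}
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)1_\bi\\
=\delta_{i_k,i_{k+2}}\frac{q_{i_ki_{k+1}}(x_k,x_{k+1})-q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}1_\bi.
\end{multline}
This is the normalization of \cite{Br}.

We grade $H$ by $\deg x_k=1$ and $\deg\tau_k1_\bi=m_{i_{k+1}i_k}-\delta_{i_k,i_{k+1}}$. An element of $1_\bj H1_\bi$ of degree $d$ has degree $2d+r(\bj)-r(\bi)$ in the customary grading, where $r(\bi)=\sum_{k<l}m_{i_li_k}$. A module graded in the customary way is therefore the same as a pair of modules graded in our way, and the results below carry over.

A \emph{projective} means a finitely generated graded projective right module, and morphisms have degree $0$. For a graded group or vector space $E$ with pieces of finite rank, put
\[
(E\sh m)^k=E^{k+m},\qquad\chi(E)=\sum_k\operatorname{rank}(E^k)\,q^{-k}.
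\]
Thus $\chi(E\sh m)=q^m\chi(E)$.

A \emph{divided word} $\bd$ is a word $\bi$ cut into blocks of consecutive equal letters. Equivalently, it is a flag type whose steps are each supported at one vertex. Words are the divided words with blocks of length one. Let $S_\bd\subset S_n$ be the group preserving each block, and let $w_\bd$ be its longest element. Let $\rho_k$ be the number of positions after $k$ in the block of $k$. Define
\[
\epsilon_\bd:=\tau_{w_\bd}(-x)^\rho1_\bi,\qquad
\cP_\bd:=(\epsilon_\bd H)\sh{-\ell(w_\bd)}.
\]
Here $\tau_w$ is the product along a chosen reduced expression of $w$. The nil Hecke algebra of $S_\bd$ is the endomorphism ring of $\Z[x]$ as a free module over $\Z[x]^{S_\bd}$, and $\epsilon_\bd$ is a projector onto the invariants. Hence $\epsilon_\bd$ is idempotent and
\begin{equation}\label{NilHecke}
1_\bi H\cong\bigoplus_{w\in S_\bd}\cP_\bd\sh{\ell(w)}.
\end{equation}

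\begin{thm}[Khovanov--Lauda, Rouquier]\label{KLR}
\leavevmode
\begin{enumerate}
\item The elements $x^\lambda\tau_w1_\bi$, with $\lambda\in\mathbb N^n$ and $w\in S_n$, form a $\Z$-basis of $H$.
\item Let $K$ be $\Q$ or $\F_p$. The Grothendieck group of projectives over $H\otimes K$ is generated by the $\cP_\bd\sh m\otimes K$. A projective $\cP$ over $H\otimes K$ is determined up to isomorphism by the series $\chi(\cP1_\bj)$. If $\cP$ is indecomposable, then $\End(\cP)/\mathrm{rad}=K$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 3.7]{Ro1}. Over $\overline K$, part (2) follows from the categorification theorem (\cite{KL}; see \cite[\S3]{Br} for our parameters). That theorem identifies the Grothendieck group with Lusztig's integral form, the $\cP_\bd$ with shifted monomials in divided powers, and graded dimensions of homomorphism spaces with Lusztig's nondegenerate pairing. In particular, extension of scalars from $K$ to $\overline K$ is surjective on Grothendieck groups. Distinct indecomposables acquire no common summand over $\overline K$, so each stays indecomposable. This gives the statement over $K$.

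\section{Two intersection formulas}\label{Inter}

In this section $N$ is a vector bundle on $S$, filtered by line bundles with first Chern classes $n_1,\dots,n_r$, and $s$ is a section of $N$. We prove a self-intersection formula and a residual intersection formula. Both proofs adapt deformation to the normal cone \cite{Fu}.

\begin{lem}\label{Self}
Let $i:Z=V(s)\to S$ be the inclusion. Then $i^!i_*\alpha=e(N)\alpha$ for all $\alpha\in\B^*(Z\to Y)$.
\end{lem}

\begin{proof}
Let $\Gamma=Z\times_SZ$, with projections $p_1,p_2$ and diagonal $\Delta$. Regard $\Gamma$ as a $Z$-scheme through $p_1$. The canonical nullhomotopy of $s|_Z$ identifies $\Gamma$ with the vanishing locus of the zero section of $N|_Z$. Under this identification $\Delta$ is induced by the bundle map $0\to N$.

Let $W$ be the vanishing locus of the zero section of $N(-1)$ on $\Proj^1\times Z$. A section of $\OO(1)$ vanishing at $\infty$ gives a map $N(-1)\to N$, and hence a closed embedding $W\to\Proj^1\times\Gamma$. Over $0$ this is an equivalence. Over $\infty$ it is induced by the zero map, so it factors through $\Delta$. By (B1) and (B2), $\theta(p_1)=\Delta_*e(N)$ in $\B^*(\Gamma\to Z)$. Therefore $i^!i_*\alpha=p_{2*}p_1^!\alpha=e(N)\alpha$.
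\end{proof}

Now let $\delta$ be a section of a line bundle $L$ on $S$, and put $Z=V(\delta s)$. Multiplication by $\delta$ and by $s$ gives maps $j:V(s)\to Z$ and $k:V(\delta)\to Z$. Define a power series $g$ by
\[
z\,g(n_1,\dots,n_r,z)=\prod_lF(n_l,z)-\prod_ln_l.
\]

\begin{lem}\label{Residual}
In $\B^*(Z\to S)$ we have
\[
\theta(Z\to S)=j_*\theta(V(s)\to S)+k_*\bigl(g(n,c_1(L))\bullet\theta(V(\delta)\to S)\bigr).
\]
\end{lem}

\begin{proof}
We first observe that $j$ and $k$ are homotopic over $S$ on $V(s)\cap V(\delta)$. It suffices to see this in the universal case $S=[\mathbb A^r\times\mathbb A^1/GL_r\times\mathbb G_m]$. There $V(s)\cap V(\delta)$ is classical, so both maps factor through the truncation of $Z$, which is a closed substack of $S$.

Let $\widetilde S$ be the derived blow up of $\Proj^1\times S$ along $\infty\times V(\delta)$. Its exceptional divisor is $\pi:E=\Proj_{V(\delta)}(L\oplus\OO)\to V(\delta)$, cut out by a section $\eta$ of $\OO(E)$. The following facts are pulled back from the classical blow up in the universal case.
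\begin{itemize}
\item The fibre of $\widetilde S$ over $\infty$ is $S'+E$, with $S'\simeq S$ and $S'\cap E\simeq V(\delta)$.
\item We have $\delta=\eta\delta'$ for a section $\delta'$ of $L(-E)$ which is invertible on $S'$.
\item On $E$, $\delta'$ cuts out a section of $\pi$, along which $L(-E)$ restricts to $L$.
\end{itemize}

Put $W=V(\delta's)\subset\widetilde S$. It is quasi-smooth over $\Proj^1\times S$, and multiplication by $\eta$ gives a projective morphism $W\to\Proj^1\times Z$. We have $W_0\simeq Z$ and $W_\infty=W'+W''$, where $W'=W\cap S'$ and $W''=W\cap E$.

The map $W'\to Z$ is $j$. The first observation, applied to $\eta$ and $\delta's$, shows that $W''\to Z$ factors as $W''\subset E\to V(\delta)\to Z$. The projective bundle in (B1) is the restriction of $\Proj(L\oplus\OO)$ to $V(s)\cap V(\delta)$, and it also maps to $Z$ through $k$. So (B1) and (B2) give the desired formula with
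\[
\gamma=\pi_!\bigl(e(N\otimes L(-E))-e(N)\bigr)
\]
in place of $g(n,c_1(L))$. Put $\xi=c_1(L(-E)|_E)$. Then $\gamma=\pi_!(\xi\,g(n,\xi))$. Since $\xi$ is the class of the section cut out by $\delta'$, the projection formula gives $\gamma=g(n,c_1(L))$.
\end{proof}

\section{Precobordism of quiver flag bundles}\label{ActSect}

\subsection{Flag bundles}

Let $Q$ be arbitrary for the moment. Over $\Z$, let $G=\prod_iGL_{\nu_i}$, let $B\subset G$ be the upper triangular subgroup, and let
\[
R=\bigoplus_{i\to j}\Hom(\Z^{\nu_i},\Z^{\nu_j}).
\]
A representation $M$ over $X$ is a morphism $X\to[R/G]$. For a derived $G$-scheme $Z$ over $R$ we put $Z_M=X\times_{[R/G]}[Z/G]$.

\begin{defn}\label{FlagDef}
Let $P_\bd\subset G$ and $U_\bd\subset R$ be the subgroup and the subspace preserving the standard flag of type $\bd$. We define
\[
\Fl_\bd(M):=(G\times^{P_\bd}U_\bd)_M.
\]
Equivalently, on the product of the partial flag bundles of the $M_i$, the representation $M$ gives a section of the bundle associated with $R/U_\bd$, and $\Fl_\bd(M)$ is its derived vanishing locus.
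\end{defn}

For the rest of this section $Q$ is acyclic. Order $I$ so that all arrows decrease, and split each step of a flag type into its components in increasing order. This changes neither $P_\bd$ nor $U_\bd$, so we may replace every flag type by a divided word.

\begin{thm}\label{Action}
The group $\V(M):=\bigoplus_\bi\B^*(\Fl_\bi(M)\to Y)$, where $\bi$ runs over all words, is naturally a graded left $H$-module. For every divided word $\bd$ there is a natural isomorphism
\[
\B^*(\Fl_\bd(M)\to Y)\cong\cP_\bd\otimes_H\V(M).
\]
\end{thm}

Fix $M$ and $X\to Y$. Consider smooth $G$-schemes $Z$ that are closed in the product of $R$ with some flag varieties of $G$, and abbreviate $\B^*(Z_M\to Y)$ to $\B[Z]$. An equivariant $R$-morphism $f$ between two of them is projective and quasi-smooth, so it induces maps $f_*$ and $f^!$. These satisfy base change for transversal squares.

\subsection{The operators}

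Call $U\subset R$ \emph{admissible} if it is $B$-stable and spanned by matrix units, and put $Z_U=G\times^BU$. We write $U\setminus U'$ for the set of matrix units lying in $U$ and not in $U'$.

Let $L_{i,a}$ be the $a$-th quotient of the tautological flag at $i$, and let $y_{i,a}=c_1(L_{i,a}^\vee)$. A matrix unit from the $a$-th basis vector at $i$ to the $b$-th one at $j$ corresponds to the line bundle $L_{i,a}^\vee\otimes L_{j,b}$. For a set $\Sigma$ of matrix units put
\[
e_\Sigma=\prod_\Sigma(y_{i,a}-y_{j,b}),\qquad u_\Sigma=\prod_\Sigma u(y_{i,a},y_{j,b}).
\]
If $U'\subset U$, then $Z_{U'}\subset Z_U$ is cut out by a section of a bundle with Euler class $e_{U\setminus U'}u_{U\setminus U'}$.

Let $\sigma$ be the simple reflection of $G$ exchanging $(i,a)$ and $(i,a+1)$, and let $P_\sigma\supset B$ be its minimal parabolic subgroup. When $\sigma$ is fixed we write $L_1,L_2,y_1,y_2$ for $L_{i,a},L_{i,a+1},y_{i,a},y_{i,a+1}$. For a power series $f$ in the $y$'s over $\B^*(pt)$, put $\partial_\sigma f=(f-\sigma f)/(y_1-y_2)$.

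\begin{cons}
For admissible $U$ and $U'$, let $\iota$ and $\iota'$ be the inclusions of $Z_{U\cap U'}$ in $Z_U$ and $Z_{U'}$. Define
\[
T_{U'U}:=\iota'_*\circ u_{U\setminus U'}^{-1}\circ\iota^!:\B[Z_U]\to\B[Z_{U'}].
\]
If $U$ is $P_\sigma$-stable, let $p:Z_U\to G\times^{P_\sigma}U$ be the natural $\Proj^1$-bundle. Define
\[
D_\sigma:=p^!\circ p_*\circ u(y_1,y_2):\B[Z_U]\to\B[Z_U].
\]
\end{cons}

The operators $T_{U'U}$ commute with the $y$'s. The units in their definition, and in that of $D_\sigma$, will remove the formal group law from all relations.

\begin{lem}\label{TRel}
Let $U,U',U''$ be admissible.
\begin{enumerate}
\item If $U\cap U''\subset U'\subset U+U''$, then $T_{U''U'}T_{U'U}=T_{U''U}$.
\item $T_{UU'}T_{U'U}=e_{U\setminus U'}\,e_{U'\setminus U}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subspaces $U\cap U'$ and $U'\cap U''$ span $U'$ and meet in $U\cap U''$. Moreover $U\setminus U''$ is the disjoint union of $U\setminus U'$ and $U'\setminus U''$. Now apply base change.

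(2) By Lemma \ref{Self}, $\iota'^!\iota'_*=e_{U'\setminus U}u_{U'\setminus U}$. By (B2), $\iota_*\iota^!=e_{U\setminus U'}u_{U\setminus U'}$. The units cancel.
\end{proof}

\begin{lem}\label{DRel}
Let $U$ and $U'$ be admissible and $P_\sigma$-stable.
\begin{enumerate}
\item $D_\sigma f=\sigma(f)D_\sigma+\partial_\sigma(f)$ for every power series $f$ in the $y$'s.
\item $T_{U'U}D_\sigma=D_\sigma T_{U'U}$.
\item Suppose that $U$ is stable under a parabolic subgroup $P\supset P_\sigma$, and let $\pi:Z_U\to G\times^PU$ be the projection. Then $D_\sigma(f\,\pi^!\beta)=\partial_\sigma(f)\,\pi^!\beta$. The operators $D_\sigma$ with $P_\sigma\subset P$ have square zero and satisfy the braid and commutation relations.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the fibre product of $p$ with itself, with projections $p_1,p_2$. Mark the bundles coming from the second factor by primes. The diagonal $\Delta$ is the vanishing locus of $L_1\to L_2'$, so $[\Delta]=(y_1-y_2')u(y_1,y_2')$. The unit $u(y_1,y_2)/u(y_1,y_2')$ restricts to $1$ on $\Delta$. By the projection formula,
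\[
[\Delta]=(y_1-y_2')\,u(y_1,y_2).
\]
Since $\alpha=p_{2*}([\Delta]\,p_1^!\alpha)$ and $p_{2*}p_1^!=p^!p_*$, we get $D_\sigma y_1-y_2D_\sigma=1$. Using $L_1'\to L_2$ instead gives $y_1D_\sigma-D_\sigma y_2=1$. The other $y$'s commute with $D_\sigma$. This proves (1) for polynomials, and hence for power series by nilpotence.

(2) Base change shows that $\iota^!$ and $\iota'_*$ commute with $D_\sigma$. So does $u_{U\setminus U'}$ by (1), because it is $\sigma$-invariant.

(3) For any $\beta'$, the element $y_1D_\sigma p^!\beta'=p^!\beta'+D_\sigma y_2p^!\beta'$ lies in the image of $p^!$. So does $D_\sigma p^!\beta'$. Uniqueness in (B3) forces $D_\sigma p^!=0$. As $\pi$ factors through $p$, the formula follows from (1). The map $\pi$ is a tower of projective bundles, so the elements $f\,\pi^!\beta$ span $\B[Z_U]$ by (B3). The relations therefore follow from those for divided differences.
\end{proof}

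The last relation is where the residual formula enters. Let $E$ be the rank two representation of $P_\sigma$ with $B$-stable line $L_1$ and quotient $L_2$.

\begin{lem}\label{Triple}
Let $U^-\subset U\subset U^+$ be admissible, with $U^\pm$ stable under $P_\sigma$. Suppose that $U^+/U^-\cong E\otimes K$ for a sum $K$ of characters of $P_\sigma$, and that $U/U^-$ corresponds to $L_1\otimes K$. Put $\Sigma=U\setminus U^-$. Then
\[
T_{UU^+}D_\sigma T_{U^+U}=T_{UU^-}D_\sigma T_{U^-U}-\partial_\sigma(e_\Sigma).
\]
\end{lem}

\begin{proof}
Write $u=u(y_1,y_2)$ and $\partial=\partial_\sigma$, and denote the two triple products by $\Theta^+$ and $\Theta^-$. Let $h:Z_U\to G\times^{P_\sigma}U^+$ and $\kappa:Z_{U^-}\to Z_U$ be the natural maps. Since $U^+\setminus U=\sigma\Sigma$, we have $\sigma(u_\Sigma)\Theta^+=h^!h_*u$.

Let $\Gamma$ be the derived fibre product of $h$ with itself, and let $S=Z_U\times_{G/P_\sigma}G/B$. Then $\Gamma$ is the vanishing locus on $S$ of the tautological section of $L_2'\otimes K$. This section is $\delta s$, where $s$ is the tautological section of $L_1\otimes K$ and $\delta$ is the map $L_1\to L_2'$. Here $V(\delta)$ is the diagonal $Z_U$, and $V(s)$ is the fibre product of $Z_{U^-}$ with itself over $G\times^{P_\sigma}U^-$. Both are classical, so their maps to the two factors of $\Gamma$ are the evident ones. Base change and Lemma \ref{Residual}, applied on $S_M$, give
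\[
h^!h_*u=\kappa_*D_\sigma\kappa^!+g\,u.
\]

On the diagonal, $z=c_1(L_1^\vee\otimes L_2)$ equals $(y_1-y_2)u$. The two products in the definition of $g$ become $\sigma(e_\Sigma u_\Sigma)$ and $e_\Sigma u_\Sigma$. These are identities of formal power series, among which $y_1-y_2$ is not a zero divisor. Hence
\[
g\,u=-\partial(e_\Sigma u_\Sigma)=-\partial(e_\Sigma)\,\sigma(u_\Sigma)-e_\Sigma\,\partial(u_\Sigma).
\]
By Lemma \ref{DRel}(1), $D_\sigma=(\sigma(u_\Sigma)D_\sigma+\partial(u_\Sigma))u_\Sigma^{-1}$. Together with $\kappa_*\kappa^!=e_\Sigma u_\Sigma$ this gives
\[
\kappa_*D_\sigma\kappa^!=\sigma(u_\Sigma)\Theta^-+e_\Sigma\,\partial(u_\Sigma).
\]
Add the last two equations and divide by $\sigma(u_\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Action}]
We have $\V(M)=\bigoplus_\bi\B[Z_{U_\bi}]$, and $1_\bi$ acts as the projection to the summand $\bi$. On this summand we define the action as follows.
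\begin{itemize}
\item If position $k$ of $\bi$ is the $a$-th occurrence of $i$, then $x_k$ acts as $-y_{i,a}$.
\item If $i_k\ne i_{k+1}$, then $\tau_k$ acts as $T_{U_{s_k\bi}U_\bi}$.
\item If $i_k=i_{k+1}$, then $\tau_k$ acts as the corresponding $D_\sigma$.
\end{itemize}
These operators have the prescribed degrees. They are natural by base change.

The space $U_\bi$ is spanned by the matrix units going from a later position of $\bi$ to an earlier one. Suppose that a sequence of exchanges of distinct letters moves each pair past each other at most once. Then each matrix unit enters or leaves at most once. By Lemma \ref{TRel}(1) the composite operator is a single $T$, which depends only on the first and last words.

Relation \eqref{H1} follows from Lemma \ref{DRel}(1). The quadratic relation in \eqref{H2} follows from Lemmas \ref{TRel}(2) and \ref{DRel}(3). The previous paragraph and Lemma \ref{DRel}(2),(3) give the commutation relation in \eqref{H2}. They also give \eqref{H3}, except when the three letters are $iji$ with $i\ne j$.

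In that case let $\sigma$ exchange the two letters $i$. The right side of \eqref{H3} acts as $-\partial_\sigma(f)$, where $f=q_{ij}(x_k,x_{k+1})$. The arrows between $i$ and $j$ all point the same way.

If they go from $j$ to $i$, Lemma \ref{Triple} applies with $U^+$ given by $iij$ and $U^-$ by $jii$. Here $e_\Sigma=f$, so the left side of \eqref{H3} acts as $-\partial_\sigma(f)$.

If they go from $i$ to $j$, the lemma applies with the two words exchanged, because $E^\vee\cong E\otimes\det E^\vee$. Here $e_\Sigma=\sigma f$, so the left side acts as $\partial_\sigma(\sigma f)=-\partial_\sigma(f)$. Thus $H$ acts.

Finally let $\bd$ be a divided word with underlying word $\bi$. Then $U_\bd=U_\bi$. Let $\pi:Z_{U_\bi}\to G\times^{P_\bd}U_\bd$ be the projection, which has relative dimension $\ell(w_\bd)$. By (B3), $\pi^!$ is injective, and $\B[Z_{U_\bi}]$ is spanned by the elements $(-x)^\lambda\pi^!\beta$ with $\lambda_k\le\rho_k$. By Lemma \ref{DRel}(3), $\tau_{w_\bd}$ sends such an element to $\pi^!\beta$ if $\lambda=\rho$, and to $0$ otherwise. So $\epsilon_\bd\V(M)$ is the image of $\pi^!$, which proves the second claim.
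\end{proof}

\section{Counting identities and the flag bundle formula}\label{CountSect}

We first test counting identities on finitely many polynomials. We then lift them for acyclic quivers, and finally reduce arbitrary quivers to acyclic ones.

\subsection{A numerical criterion}

Let $Q$ be arbitrary, let $\bd$ and $\be$ be flag types, and let $M_\be$ be the tautological representation over the affine space $U_\be$. Over any field, the truncation of $\Fl_\bd(M_\be)$ maps $B$-equivariantly to $G/P_\bd$. Over the Schubert cell of $w$ it is a vector bundle with fibre $U_\be\cap wU_\bd$. So it is paved by affine spaces, which are counted by
\[
C(\bd,\be):=\sum_wq^{\ell(w)+\dim(U_\be\cap wU_\bd)}.
\]
Here $w$ runs over the shortest coset representatives in the Weyl group. We extend $C$ linearly in its first argument.

\begin{lem}\label{Num}
The following are equivalent:
\begin{enumerate}
\item $a\sim b$;
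\item $N_a=N_b$ on $R(\F_q)$ for infinitely many $q$;
\item $C(a,\be)=C(b,\be)$ for all flag types $\be$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of $C(a,\be)$ at $q$ is the sum of $N_a$ over $U_\be(\F_q)$, so (2) implies (3). Assume (3), and consider the $G(\F_q)$-invariant function $f=N_a-N_b$. Then
\[
\sum_{R(\F_q)}fN_\be=|(G/P_\be)(\F_q)|\sum_{U_\be(\F_q)}f=0.
\]
As $f$ is a rational combination of the $N_\be$, we get $\sum f^2=0$. This proves (1), which trivially implies (2).
\end{proof}

\begin{defn}\label{Small}
Put $n_\bd=\dim G/P_\bd+\dim U_\bd$, and consider the polynomial
\[
(\bd,\be):=\sum_{R(\F_q)}N_\bd N_\be=|(G/P_\be)(\F_q)|\,C(\bd,\be).
\]
A family of flag types is \emph{small} if $(\bd,\bd)$ is monic of degree $n_\bd$ for each member, and $2\deg(\bd,\be)<n_\bd+n_\be$ for distinct members.
\end{defn}

This is the numerical condition behind Lusztig's tight monomials \cite{Lu}.

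\subsection{Acyclic quivers}

Let $Q$ be acyclic. For $a=\sum q^{n_k}\bd_k$ put $\cP_a=\bigoplus\cP_{\bd_k}\sh{n_k}$. Theorem \ref{Action} gives
\begin{equation}\label{Tensor}
\B^*_a(M)\cong\cP_a\otimes_H\V(M).
\end{equation}

\begin{lem}\label{Char}
For every word $\bj$ we have
\[
\chi(\cP_a1_\bj)=(1-q^{-1})^{-n}\,q^{-\dim U_\bj}\,C(a,\bj).
\]
\end{lem}

\begin{proof}
Replacing a divided word $\bd$ by its underlying word $\bi$ multiplies both sides by $\sum_{w\in S_\bd}q^{\ell(w)}$. For the left side this is \eqref{NilHecke}. For the right side it counts the refinements of a flag. So let $a=\bi$.

An element $w$ of the Weyl group gives two orderings of the standard basis. The first comes from the standard flag of type $\bj$, and the second from the $w$-translate of the standard flag of type $\bi$. They differ by a permutation $v\in S_n$ with $v\bj=\bi$, and every such $v$ arises exactly once.

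The length $\ell(w)$ counts the inversions $k<l$ of $v$ with $j_k=j_l$. The codimension of $U_\bj\cap wU_\bi$ in $U_\bj$ is the sum of $m_{j_lj_k}$ over all inversions. So the cell of $w$ has dimension $\dim U_\bj-\deg(\tau_v1_\bj)$. Now apply Theorem \ref{KLR}(1).
\end{proof}

The next lemma uses the classical technique of Swan and Roiter for locally isomorphic lattices (see \cite{Sw}).

\begin{lem}\label{Stable}
Let $\cP$ and $\cP'$ be projectives over $H$ with $\cP_{(p)}\cong\cP'_{(p)}$ for all primes $p$. Then $\cP\oplus\mathcal F\cong\cP'\oplus\mathcal F$ for a finitely generated graded free module $\mathcal F$. If the quotient of $\End(\cP)$ by a nilpotent ideal is a product of matrix rings over $\Z$, then $\cP\cong\cP'$.
\end{lem}

\begin{proof}
The ring $\Lambda=\End(\cP)$ is free of finite rank over $\Z$. The right $\Lambda$-module $J=\Hom(\cP,\cP')$ satisfies $J_{(p)}\cong\Lambda_{(p)}$ for all $p$. Hence $J$ is projective and $J\otimes_\Lambda\cP\cong\cP'$.

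By Theorem \ref{KLR}(2), $\Lambda_\Q/\mathrm{rad}$ is a product of matrix rings over $\Q$. Let $\bar\Lambda$ be the image of $\Lambda$ in it, and put $\bar J=J\otimes_\Lambda\bar\Lambda$. The kernel of $\Lambda\to\bar\Lambda$ is nilpotent. So the two rings have the same isomorphism classes of finitely generated projective modules, and likewise modulo any prime. In the situation of the last claim, $\bar\Lambda$ is a product of matrix rings over $\Z$. Then $\bar J\cong\bar\Lambda$, so $J\cong\Lambda$ and $\cP'\cong\cP$.

In general, choose $N>1$ such that $\bar\Lambda[1/N]$ is a product of matrix rings over $\Z[1/N]$. By the Chinese remainder theorem and Nakayama's lemma, some $v\in\bar J$ generates $\bar J_{(p)}$ for all $p\mid N$. Then $v\bar\Lambda\cong\bar\Lambda$ has finite index prime to $N$ in $\bar J$. Each composition factor of $\bar J/v\bar\Lambda$ is a module over a semisimple ring $\bar\Lambda/\ell$ with $\ell\nmid N$. It is therefore induced from a projective $\Lambda/\ell$-module $T$.

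For a ring $\Gamma$ without $\Z$-torsion, a finitely generated projective $\Gamma/\ell$-module has projective dimension at most one over $\Gamma$. This defines a map $\beta:K_0(\Gamma/\ell)\to K_0(\Gamma)$, also in the graded setting. It kills the reductions of projective $\Gamma$-modules. It commutes with $-\otimes_\Lambda\bar\Lambda$ and with $-\otimes_\Lambda\cP$, because $\bar\Lambda$ and $\cP$ have no $\Z$-torsion.

Summing over the composition factors, we get $[J]-[\Lambda]=\sum\beta[T]$ in $K_0(\Lambda)=K_0(\bar\Lambda)$. Hence
\[
[\cP']-[\cP]=\sum\beta[T\otimes_\Lambda\cP].
\]
By Theorem \ref{KLR}(2), $K_0(H/\ell)$ is generated by reductions of projectives over $H$. So the right side vanishes, which proves the first claim.
\end{proof}

\begin{prop}\label{Acyclic}
Let $Q$ be acyclic and $a\sim b$. Then $(\cP_a)_{(p)}\cong(\cP_b)_{(p)}$ for every prime $p$, and $\cP_{a+c}\cong\cP_{b+c}$ for some expression $c$. If the flag types in $b$ form a small family, then $\cP_a\cong\cP_b$.
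\end{prop}

\begin{proof}
By Lemmas \ref{Num} and \ref{Char} and Theorem \ref{KLR}(2), there is an isomorphism $\cP_a/p\cong\cP_b/p$. It lifts to a map $\cP_a\to\cP_b$. The graded pieces are free of finite rank over $\Z$, so the lift becomes invertible over $\Z_{(p)}$. Lemma \ref{Stable} then provides $c$, since a graded free module is a sum of shifts of the $\cP_\bi$.

Now let $\bd$ and $\be$ belong to a small family. Apply \eqref{NilHecke} and Lemma \ref{Char} to the word underlying $\be$. They show that the group of homomorphisms $\cP_\be\to\cP_\bd$ of all degrees has
\[
\chi=\gamma\,q^{-n_\be}(\bd,\be)\quad\text{with}\quad\gamma\in1+q^{-1}\Z[[q^{-1}]].
\]
Hence $\End(\cP_\bd)=\Z$. Moreover, a nonzero morphism $\cP_\be\sh k\to\cP_\bd\sh l$ forces $2l+n_\bd>2k+n_\be$, unless $\be=\bd$ and $k=l$. So $\End(\cP_b)$ is block triangular, with matrix rings over $\Z$ on the diagonal. The last claim of Lemma \ref{Stable} applies.
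\end{proof}

\subsection{Arbitrary quivers}

Let $Q$ be arbitrary. For $\mu\in\mathbb N^I$ let $\mu'=(\mu,\mu)$, a dimension vector of $Q'$. We extend this notation to flag types and expressions. Let
\[
\langle\lambda,\mu\rangle=\sum_i\lambda_i\mu_i-\sum_{i\to j}\lambda_i\mu_j
\]
be the Euler form, and let $\alpha_i$ be the standard basis of $\Z^I$. The Euler forms of $Q'$ and $Q$ are related by $\langle\lambda',\mu'\rangle=\langle\lambda,\mu\rangle$.

\begin{prop}\label{Double}
If $a\sim b$, there is a counting identity $\tilde a\sim\tilde b$ for $Q'$ with natural identifications $\B^*_{\tilde a}(M')=\B^*_a(M)$ and $\B^*_{\tilde b}(M')=\B^*_b(M)$.
\end{prop}

Choose positive reals $\vartheta_i$ that are linearly independent over $\Q$. For a dimension vector $d$ of $Q'$ put $\vartheta(d)=\sum\vartheta_i(d_i-d_{i'})$. Let $\cA'$ be the category of representations $N$ of $Q'$ over $\F_q$ such that $\vartheta(N)=0$ and $\vartheta\le0$ on all subrepresentations. It is closed under kernels, cokernels and extensions, so it is a hereditary abelian category. All its dimension vectors have the form $\mu'$, and we call $\mu$ the \emph{degree}. The objects whose new arrows are invertible form a Serre subcategory $\cA\subset\cA'$, equivalent to the category of representations of $Q$.

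The Hall algebra of either category consists of the finitely supported real functions on isomorphism classes, with product
\[
(f*g)(N)=\sum_{N_1\subset N}f(N_1)\,g(N/N_1).
\]
Let $\Delta$ be the adjoint of the product for the positive definite form $\sum f(N)g(N)/|\mathrm{Aut}\,N|$. Up to a factor depending only on degrees, $\Delta f(N_1,N_2)$ is the average of $f$ over $\mathrm{Ext}^1(N_2,N_1)$. Green's theorem (\cite{Gr}, \cite[\S1]{Sc}) says that $\Delta$ is multiplicative, once the product on the tensor square is twisted by powers of $q$ depending only on degrees.

Let $\cC'$ and $\cC$ be the subalgebras generated by the constant functions $1_\mu$ in all degrees. By Green's theorem they are stable under $\Delta$. Restriction $\cC'\to\cC$ respects both the product and $\Delta$. The use of primitive elements in the next proof follows Sevenhant--Van den Bergh \cite{SV}.

\begin{lem}\label{Hall}
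If $q$ is a sufficiently large prime, then $\cC'\to\cC$ is injective in all degrees $\mu\le\nu$.
\end{lem}

\begin{proof}
Let $f\ne0$ be an element of the kernel of minimal degree $\mu$. Call a sum of products of two elements of nonzero degree \emph{decomposable}. By minimality, the components of $\Delta f$ with both degrees nonzero vanish. So $f$ is orthogonal to the decomposable elements, and it is not itself decomposable. It follows that $1_\mu$ is not decomposable in $\cC'$ but is decomposable in $\cC$. Decomposable functions vanish on simple objects. Hence $Q$ has no simple representation of dimension $\mu$ over $\F_q$. In particular $\mu$ is none of the $\alpha_i$. We derive a contradiction in each of three cases.

\emph{The support of $\mu$ is not strongly connected.} Then $\mu=\lambda+\lambda_1$, with disjoint nonempty supports and no arrow from the support of $\lambda$ to that of $\lambda_1$. Each object of $\cA'$ of degree $\mu$ has exactly one subobject of degree $\lambda$. So $1_\mu=1_\lambda*1_{\lambda_1}$ is decomposable in $\cC'$.

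\emph{For some $i$ we have $\langle\alpha_i,\mu\rangle>0$ or $\langle\mu,\alpha_i\rangle>0$.} We treat the first inequality; for the second one uses quotients in place of subobjects. There is no loop at $i$. The only object of $\cA'$ of degree $k\alpha_i$ is $S_i^{\oplus k}$, where $S_i\in\cA$ is the simple object at $i$. For $N\in\cA'$ of degree $\mu$, we have $m=\dim\Hom(S_i,N)\ge\langle\alpha_i,\mu\rangle>0$. Therefore
\[
\sum_k(-1)^kq^{\binom k2}(1_{k\alpha_i}*1_{\mu-k\alpha_i})(N)=\sum_k(-1)^kq^{\binom k2}\binom mk_q=0.
\]
If $\mu$ is not a multiple of $\alpha_i$, this shows that $1_\mu$ is decomposable in $\cC'$. If $\mu=k\alpha_i$ with $k\ge2$, then $1_\mu$ is a multiple of $1_{\alpha_i}*1_{\mu-\alpha_i}$.

\emph{The support is strongly connected, and $\langle\alpha_i,\mu\rangle\le0$ and $\langle\mu,\alpha_i\rangle\le0$ for all $i$.} If the support is an oriented cycle, possibly a single loop, then $\mu$ has a constant value $k$ on it. An irreducible polynomial of degree $k$ over $\F_q$ then gives a simple representation. Otherwise there is a simple complex representation of dimension $\mu$, by Le Bruyn--Procesi \cite[Theorem 4]{LBP}. The absolutely simple representations form an open subscheme of an affine space over $\Z$. So one exists over $\F_q$ for all large primes $q$. Only finitely many $\mu$ are involved, so one bound on $q$ suffices.
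\end{proof}

\begin{proof}[Proof of Proposition \ref{Double}]
Work in the Hall algebra of all representations of $Q'$. For a dimension vector $d$, let $\mathbf 1_d$ be the constant function. Let $\mathbf 1^{ss}_d$ be the characteristic function of the representations that are semistable for the slope $\vartheta/\dim$. Extension by zero embeds $\cC'$ in this algebra and sends $1_\mu$ to $\mathbf 1^{ss}_{\mu'}$.

In $\cC$ we have $N_\bd=1_{d_1}*\dots*1_{d_m}$. By Lemma \ref{Hall}, for large primes $q$ the identity $N_a=N_b$ remains true when each $N_\bd$ is replaced by $\mathbf 1^{ss}_{d_1'}*\dots*\mathbf 1^{ss}_{d_m'}$.

We now use Reineke's Harder--Narasimhan recursion \cite{Re}:
\[
\mathbf 1_d=\sum\mathbf 1^{ss}_{e_1}*\dots*\mathbf 1^{ss}_{e_k},
\]
where the sum is over decompositions $d=e_1+\dots+e_k$ with strictly decreasing slopes. By induction, $\mathbf 1^{ss}_d$ is a combination of functions $N_\be$ with integer coefficients independent of $q$. Call a flag type of $Q'$ \emph{unstable} if $\vartheta$ is positive on one of its partial sums. If $\vartheta(d)=0$, every term with $k\ge2$ has $\vartheta(e_1)>0$. So $\mathbf 1^{ss}_d-\mathbf 1_d$ involves only unstable types. Consequently $\mathbf 1^{ss}_{d_1'}*\dots*\mathbf 1^{ss}_{d_m'}$ differs from $N_{\bd'}$ by an integral combination of unstable types.

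Move the negative terms to the other side. We obtain expressions $\tilde a$ and $\tilde b$, which differ from $a'$ and $b'$ by unstable types, with $N_{\tilde a}=N_{\tilde b}$ for all large primes $q$. By Lemma \ref{Num}, $\tilde a\sim\tilde b$.

The new arrows of $M'$ are injective, so $\Fl_\be(M')$ is empty for unstable $\be$. In $\Fl_{\bd'}(M')$, the condition imposed by the new arrow at $i$ cuts out the diagonal in a product of two flag bundles. It is given by a section of a bundle whose rank is the codimension of that diagonal. This section is therefore regular in the universal case, and its derived vanishing locus is the diagonal. The remaining conditions are those defining $\Fl_\bd(M)$. Thus $\Fl_{\bd'}(M')\simeq\Fl_\bd(M)$.
\end{proof}

\subsection{Proof of the flag bundle formula}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (1). For acyclic $Q$, statement (2) and all the integral statements follow from Proposition \ref{Acyclic} and \eqref{Tensor}. For arbitrary $Q$, apply the acyclic case to the identity $\tilde a\sim\tilde b$ of Proposition \ref{Double} and to the representation $M'$.

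Clearly (2) implies (3). Assume (3). Over $\C$, the group $\Omega^{-k}(Z\to pt)$ is the Levine--Morel group $\Omega_k$ of the truncation of $Z$ \cite{LS,An1,An3}. Moreover $\Omega_*\otimes\Q\cong\mathrm{CH}_*\otimes\Q[t_1,t_2,\dots]$ with $\deg t_k=k$ \cite[Chapter 4]{LM}. The Chow groups of a complex scheme paved by affine spaces are free on the cells \cite[Example 19.1.11]{Fu}. Taking $X=U_\be$, we obtain
\[
\chi\bigl(\Omega^*_a(M_\be)\bigr)=C(a,\be)\prod_{k\ge1}(1-q^k)^{-1}.
\]
So $C(a,\be)=C(b,\be)$ for all $\be$, and Lemma \ref{Num} gives (1).
\end{proof}

\subsection{Examples}

\begin{ex}[One loop]
Let $\phi$ be an endomorphism of a vector bundle. A finite $\F_q[t]$-module is isomorphic to its dual, so it has as many submodules of dimension $d$ as of codimension $d$. Hence exchanging two adjacent steps of a flag type gives a counting identity. The precobordism groups of the derived scheme of $\phi$-invariant flags are therefore independent of the order of the steps, both stably and locally at every prime.
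\end{ex}

\begin{ex}[One arrow]
This example illustrates Definition \ref{Small}. Let $\phi:E\to E'$ be a map of bundles of ranks $m+r$ and $m$, with $r\ge0$. Write $\Gr_d(\phi)$ and $\Gr_e(\phi^\vee)$ for the schemes of subrepresentations of ranks $(d,0)$ and $(m+r,m-e)$. At a point where the cokernel has dimension $c$, their numbers of points are related by
\[
\binom{c+r}{d}_q=\sum_eq^{e(r-d+e)}\binom r{d-e}_q\binom ce_q.
\]
The locus of such points has codimension $c(c+r)$ in $R$. Its contribution to the polynomial $(e,e')$ of Definition \ref{Small} vanishes unless $c\ge e,e'$. In that case it is monic of degree
\[
\tfrac12\bigl(n_e+n_{e'}-(c-e)(c-e+r)-(c-e')(c-e'+r)\bigr).
\]
So the types of the $\Gr_e(\phi^\vee)$ form a small family, and the identity lifts with no extra summand. The resulting decomposition has the shape of Jiang's formula \cite{J2}. For $E'=0$ and $d=1$ it is \eqref{PBF}.
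\end{ex}

\begin{war}\label{Conic}
Counting identities need not lift when the conditions on the flags are quadratic. For a ternary quadratic form $f$, consider the following vanishing loci:
\begin{itemize}
\item the conic $C$ and its singular locus $S$;
\item the scheme $\Lambda_1$ of lines contained in $C$;
\item the scheme $\Lambda_2$ of lines whose equation $l$ satisfies $f\in\langle l^2\rangle$;
\item the locus $O$ in the base where $f=0$.
\end{itemize}
Over $\F_q$ one has
\[
|C|+q|S|+(q^3+q^4)|O|=1+q+q|\Lambda_1|+q^2|\Lambda_2|.
\]
This is checked directly for smooth conics, pairs of rational lines, pairs of conjugate lines, double lines, and $f=0$.

Now take $A=\R$, $X=Y=\Spec(\R)$ and $f=x^2+y^2+z^2$. Of the five schemes only $C$ is nonempty. In degree $0$, a lift of the identity to $\Omega^*$ would identify $\mathrm{CH}_0(C)$ with $\mathrm{CH}_0(\Spec(\R))$. Pushforward along $\Spec(\C)\to\Spec(\R)$ is surjective on the first group and has cokernel $\Z/2$ on the second. So there is no natural lift, even over $\Z_{(2)}$.
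\end{war}

\end{document}
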